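\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\B}{\mathfrak B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Tomita-Takesaki theory in the continuum limit\\ of reflection positive lattice models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlingemann identified the modular operator and the modular conjugation of a wedge algebra with a euclidean rotation and a euclidean reflection. His theorem needs exact euclidean invariance and time-zero observables, so it does not apply to the lattice models from which euclidean fields are obtained.

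We extend the identification to approximating models which only have two reflection symmetries and the corresponding positivity. If their euclidean correlation functions converge to those of a euclidean field, then their half-space modular groups converge strongly to the Lorentz boosts and their modular conjugations to the PCT operator. This holds in every dimension, for spin systems and gauge theories, without integrability or time-zero fields. When time-zero fields converge as well, we obtain convergence of the half-space algebras to the wedge algebra, of the relative modular operators, and of the relative entropies of a dense set of states. All hypotheses are verified for the planar Ising model at the critical temperature, with or without a magnetic field.
\end{abstract}

\section{Introduction}

Euclidean field theories are commonly obtained as limits of lattice models. On a finite lattice the modular operator of a half space is $\rho\otimes\rho^{-1}$, where $\rho$ is the reduced density matrix of the vacuum. In the continuum the modular group of a wedge consists of Lorentz boosts \cite{BW}. What one controls in a continuum limit, however, is a list of euclidean correlation functions, while $\rho^{it}$ depends on every degree of freedom of the lattice, including those which the list does not see. This leads to the following question:

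\medskip
Does convergence of the euclidean correlation functions force the lattice modular groups to converge to the boosts?
\medskip

For a euclidean field generated by time-zero observables, Schlingemann \cite{S99} showed that the square root of the modular operator of a wedge is the rotation by $\pi$ and that the modular conjugation is a reflection. Wedge duality follows. His proof, built on work of Klein and Landau \cite{KL81}, inserts arbitrarily many operators at arbitrary angles. It has no counterpart on a lattice.

On the lattice side, $\rho$ is a product of four of Baxter's corner transfer matrices \cite{Bax}. For integrable models these have been related to a lattice boost \cite{Tha,PKL}. The continuum limit of $\log\rho$ has been worked out for free chains \cite{ETP,EDTP}, and lattice Virasoro generators are known to converge for free fermions \cite{OS}. For general interacting models, the Bisognano-Wichmann form of $\log\rho$ is an ansatz with numerical support; see \cite{GMCD} and the review \cite{DEFV}. Faulkner and Li \cite{FL} have convergence theorems for modular flows and relative entropies in an abstract setting. They assume that the limiting algebra and its commutant can both be reconstructed in the approximating systems. We know of no earlier theorem which derives the convergence from euclidean data for general interacting models.

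We answer the question affirmatively for reflection positive models. The proof combines two bounds. Positivity across the cut bounds $\Delta^{1/4}$ from above by a correlation function, and the reflection turns this into an upper bound for $\Delta^{-1/4}$. When the limit is rotation invariant, the two bounds become simultaneously sharp, and this determines the whole modular group. The first bound is an inequality form of Baxter's factorization. The use of upper bounds on a quadratic form and on its dual goes back to Mosco \cite{Mos}, and we use the notion of convergence of Kuwae and Shioya \cite{KS}.

\paragraph{\em Organization of the paper.}
The rest of this section fixes notation and recalls the facts we need. Section \ref{main} states the results, of which Theorem \ref{T1} is the central one. Section \ref{concl} discusses the hypotheses and what remains open. The proofs are given in the appendices.

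\paragraph{\em Preliminary remarks on euclidean fields.}
As in \cite{S97,S99}, a \emph{euclidean field} $(\B,\beta,\eta)$ consists of a net of unital $*$-algebras over $\mathbb R^d$, $d\ge2$, which commute for disjoint regions, a covariant action $\beta$ of the euclidean group, and an invariant, regular, reflection positive state $\eta$. The net may be a net of C*-algebras or a dense subnet of one. Polynomials in a field obeying the Osterwalder-Schrader axioms are also allowed, since only facts (F1) and (F2) below are used.

Let $\theta_k$ reverse the coordinate $x_k$, where $x_0$ is time. Put $j_k(b)=\beta_{\theta_k}(b^*)$ and $j=j_1$. We write $\B_+$ for the observables localized in compact subsets of $\{x_0>0\}$, and $\B_Q$ for those localized in compact subsets of the quadrant
\[
Q=\{x_0>0,\ x_1>0\}.
\]
The physical Hilbert space $\Hs$ is spanned by vectors $\Psi[b]$, $b\in\B_+$, with
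\[
\ip{\Psi[b]}{\Psi[c]}=\eta(j_0(b)c),\qquad \Omega=\Psi[1].
\]
The \emph{PCT operator} is the antiunitary involution $\J\Psi[b]=\Psi[jb]$. Let $\beta_s$ be the rotation by the angle $s$ which turns the $x_1$-axis towards the $x_0$-axis. The following facts are known \cite{Fr,KL81a,FOS}; see also \cite[Appendix A]{S99}.

\begin{itemize}
\item[(F1)] There are commuting self-adjoint operators $H\ge|P|$ such that the translation by $\tau e_0+xe_1$, $\tau\ge0$, acts on $\Psi[\B_+]$ as $e^{-\tau H+ixP}$.
\item[(F2)] There is a self-adjoint operator $K$ such that $V(s):=e^{-sK}$ maps $\Psi[b]$ to $\Psi[\beta_sb]$ whenever the localization region of $b$ stays in $\{x_0>0\}$ during the rotation. The unitaries $e^{itK}$ represent the boosts in the $x_1$-direction.
\end{itemize}

In this notation, the theorem of \cite{S99} says that the wedge algebra has modular operator $V(2\pi)$ and modular conjugation $\J$.

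\paragraph{\em Preliminary remarks on standard forms.}
We realize a von Neumann algebra $M$ by left multiplication on the Haagerup space $L^2(M)$, with $J\xi=\xi^*$; see \cite{Hiai}. For finite lattices it is enough to think of $L^r(M)$ as a Schatten class. A vector $\Phi$ induces the functional with density $\sigma=\Phi\Phi^*\in L^1(M)$.

Let $\sigma,\rho\in L^1(M)_+$ and let $p$ be the support of $\rho$. The relative modular operator acts by $\Delta_{\sigma,\rho}^{it}\xi=\sigma^{it}\xi\rho^{-it}$. It is set equal to zero off its support, and $0^{it}=0$. The space $M\rho^{1/2}+L^2(M)(1-p)$ is a core for $\Delta_{\sigma,\rho}^{1/2}$, and
\[
\Delta_{\sigma,\rho}^{s}(x\rho^{1/2})=\sigma^sx\rho^{1/2-s}\qquad(x\in M,\ 0<s\le\tfrac12,\ \rho^0=p).
\]
Since $M\rho^{1/4}$ is dense in $L^4(M)p$, H\"older's inequality and closedness give
\begin{equation}\label{quarter}
\Delta_{\sigma,\rho}^{1/4}(a\rho^{1/4})=\sigma^{1/4}ap\qquad(a\in L^4(M)).
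\end{equation}

\section{Modular data of approximating models as geometric operations in the limit}\label{main}

\subsection{Approximations with a positive corner}

\begin{definition}\label{def}
An \emph{approximation with a positive corner} of a euclidean field is a sequence of von Neumann algebras $M_n$ and linear maps $\Psi_n:\B_+\to L^2(M_n)$, with unit vectors $\Omega_n=\Psi_n[1]$, having two properties.
\begin{itemize}
\item[(C)] $\ip{\Psi_n[b]}{\Psi_n[c]}\to\eta(j_0(b)c)$ for all $b,c\in\B_+$.
\item[(P)] For each $b\in\B_Q$ and all large $n$,
\[
\begin{pmatrix}\Psi_n[1]&\Psi_n[jb]\\ \Psi_n[b]&\Psi_n[b\cdot jb]\end{pmatrix}\ \ge\ 0
\quad\text{in } L^2(M_n\otimes M_2(\mathbb C)).
\]
\end{itemize}
\end{definition}

In the examples, $M_n$ is the algebra of the half space $x_1>0$ at time zero, and $\Psi_n[b]$ is the wave function obtained by integrating over positive times with $b$ inserted. Condition (C) is then the convergence of correlation functions, and (P) is reflection positivity across $x_1=0$. The approximating models need not carry rotations or translations.

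We put $\rho_n=\Omega_n^2$ and $\Delta_n=\Delta_{\rho_n,\rho_n}$, and write $J_n$ for the conjugation of $L^2(M_n)$. The state $\rho_n$ need not be faithful. Condition (P) is used through the following statement, proved in Appendix \ref{appB}.

\begin{proposition}\label{P1}
Let $\left(\begin{smallmatrix}\rho^{1/2}&\xi^*\\ \xi&\zeta\end{smallmatrix}\right)$ be positive in $L^2(M\otimes M_2(\mathbb C))$, and let $p$ be the support of $\rho$. Then $\xi=a\rho^{1/4}$ for some $a=ap\in L^4(M)$ with $aa^*\le\zeta$. In particular,
\[
\|\Delta_{\rho,\rho}^{1/4}\xi\|^2\le\ip{\rho^{1/2}}{\zeta}.
\]
\end{proposition}

In the continuum, the quarter turn satisfies the corresponding relation with equality (Appendix \ref{appB}).

\begin{proposition}\label{P2}
For a euclidean field, the positive injective operator $A=V(\pi/2)$ has these properties:
\begin{itemize}
\item[\rm(S1)] $\Psi[\B_Q]$ is a core for $A$, and $\|A\Psi[b]\|^2=\eta(b\cdot jb)$ for $b\in\B_Q$;
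\item[\rm(S2)] $\J A\J=A^{-1}$.
\end{itemize}
\end{proposition}

\subsection{The modular operator and the modular conjugation}

For $\xi_n\in L^2(M_n)$ and $\xi\in\Hs$, we write $\xi_n\to\xi$ if for every $\varepsilon>0$ there is $b\in\B_+$ with
\[
\|\xi-\Psi[b]\|<\varepsilon,\qquad \limsup_n\|\xi_n-\Psi_n[b]\|<\varepsilon .
\]
For uniformly bounded linear or antilinear operators, $X_n\to X$ means that $\xi_n\to\xi$ implies $X_n\xi_n\to X\xi$. This is strong convergence on varying Hilbert spaces.

\begin{theorem}\label{T1}
For every approximation with a positive corner of a euclidean field,
\[
J_n\to\J\qquad\text{and}\qquad f(\Delta_n)\to f(V(2\pi))
\]
for each bounded function $f$ on $[0,\infty)$ which is continuous on $(0,\infty)$. In particular,
\[
\Delta_n^{it}\to e^{-2\pi itK},
\]
locally uniformly in $t$. Moreover, for $b\in\B_Q$ and $0<s\le\pi/2$,
\begin{equation}\label{rot}
\big\|\Delta_n^{s/2\pi}\Psi_n[b]-\Psi_n[\beta_sb]\big\|\to0 .
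\end{equation}
\end{theorem}

The proof is in Appendix \ref{appC}. In terms of density matrices, the theorem gives
\[
\tr\big(\Psi_n[b]^*\,\rho_n^{it}\,\Psi_n[c]\,\rho_n^{-it}\big)\longrightarrow\ip{\Psi[b]}{e^{-2\pi itK}\Psi[c]}
\]
for all $b,c\in\B_+$. By (\ref{rot}), real powers of $\rho_n$ asymptotically perform euclidean rotations through angles which are not symmetries of the lattice. No algebra of observables in the continuum is needed for these statements.

\subsection{The wedge algebra and relative entropies}

We now add the counterpart of the time-zero condition of \cite{S99}.

\begin{itemize}
\item[(Z)] $\Hs$ is separable, and there is a set $\mathcal S=\mathcal S^*$ of bounded operators on it with the following properties. For each $x\in\mathcal S$ there are $x_n\in M_n$ with $x_n\to x$ and $x_n^*\to x^*$. The vacuum is cyclic for the von Neumann algebra $M$ generated by the operators $e^{itK}xe^{-itK}$, $x\in\mathcal S$, $t\in\mathbb R$.
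\end{itemize}

Typically $\mathcal S$ consists of exponentials of time-zero fields in $x_1>0$, and their convergence is again a statement about euclidean expectations. Nothing is assumed about lattice momenta or real-time dynamics.

\begin{theorem}\label{T2}
Assume in addition {\rm(Z)}.
\begin{itemize}
\item[\rm(a)] $\Omega$ is separating for $M$, with modular operator $V(2\pi)$ and modular conjugation $\J$. Hence wedge duality $M'=\J M\J$ holds.
\item[\rm(b)] Every $x\in M$ is the limit of a sequence $x_n\in M_n$ with $x_n^*\to x^*$. Conversely, let $y_n\in M_n$ be uniformly bounded, and suppose that along a subsequence $\ip{\Psi_n[b]}{y_n\Psi_n[c]}\to\ip{\Psi[b]}{y\Psi[c]}$ for all $b,c$. Then $y\in M$.
\end{itemize}
\end{theorem}

Part (a) recovers the identities of \cite{S99} for the limit. Part (b) says that the wedge algebra is the limit of the half-space algebras, in the sense of the Effros-Mar\'echal topology \cite{HW}. If $\mathcal S$ consists of time-zero operators to which \cite{S99} applies, then $M$ is the wedge algebra defined there, because it is a subalgebra with the same modular conjugation. The proof is in Appendix \ref{appD}.

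Let $\rho$ be the vacuum state on $M$, and let $S(\sigma\|\rho)$ denote Araki's relative entropy. Relative entropy is in general only lower semicontinuous. Here we obtain convergence (Appendix \ref{appE}).

\begin{theorem}\label{T3}
Assume {\rm(Z)}. Let $\Phi_n\to\Phi$ be unit vectors, and let $\sigma_n$ and $\sigma$ be the states which they induce on $M_n$ and $M$.
\begin{itemize}
\item[\rm(a)] $f(\Delta_{\sigma_n,\rho_n})\to f(\Delta_{\sigma,\rho})$ for every bounded continuous $f$ on $[0,\infty)$.
\item[\rm(b)] Let $\Phi_n$ and $\Phi$ be the normalizations of $\Psi_n[jb]$ and $\Psi[jb]\neq0$, where $b\in\B_Q$. Then
\[
S(\sigma_n\|\rho_n)\to S(\sigma\|\rho)<\infty .
\]
The Petz-R\'enyi divergences of order $0<\alpha<3/2$ converge as well.
\end{itemize}
\end{theorem}

The vectors $\Phi$ in (b) are dense in the unit sphere of $\Hs$. The proof rests on a bound by a correlation function of four reflected copies of $b$. Bounds of this kind were used in the continuum by Lashkari \cite{Las}.

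\subsection{Lattice models}

\paragraph{\em Classical models.}
Consider variables with a product a priori measure on the sites or links of a finite box. The box is symmetric under $\theta_0$ and $\theta_1$, and $x_0=0$ is a plane of sites. Denote the variables at time zero by $s$, $s'$, $z$, according as they lie to the right of the cut $x_1=0$, to its left, or on it. Denote those at positive times by $y$, $y'$, $u$ in the same way. Left variables are identified with right ones by $\theta_1$. Suppose that the Gibbs weight is $W_+\cdot\theta_0W_+$, where
\begin{equation}\label{fact}
W_+=w(z,s,u,y)\,w(z,s',u,y'),\qquad w\ge0 .
\end{equation}
Here $u$ may include auxiliary integration variables. With $Z$ the partition function, put
\[
M=L^\infty(dz)\otimes B(L^2(ds)),\qquad
\Psi[F](z,s,s')=Z^{-1/2}\int F\,W_+\,du\,dy\,dy' .
\]

If the cut is a plane of sites, (\ref{fact}) holds for every reflection invariant nearest-neighbour interaction and for Wilson's gauge action. If the cut bisects bonds, it holds for nearest-neighbour ferromagnets with an arbitrary single-spin distribution. Indeed, for $\kappa\ge0$ and a standard Gaussian vector $u$,
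\[
e^{\kappa\,s\cdot s'}=\E_u\big[e^{\sqrt\kappa\,u\cdot s-\kappa s^2/2}\,e^{\sqrt\kappa\,u\cdot s'-\kappa s'^2/2}\big].
\]
In the second case there is no $z$, and $\Psi[1]^2$ is the ordinary reduced density matrix.

\paragraph{\em Quantum models.}
Let $M$ be a matrix algebra. On $L^2(M)$ take a Hamiltonian of the reflection positive form \cite{FILS}
\[
H\xi=h\xi+\xi h-\sum_kC_k\xi C_k ,
\]
with $h$ and $C_k$ self-adjoint and with lowest eigenvalue zero. Let $\Omega\ge0$ be a ground state. An observable $x\in M$ acts by $\xi\mapsto x\xi$, and its mirror image acts by $\xi\mapsto\xi x^*$. The vectors $\Psi[\,\cdot\,]$ are obtained from $\Omega$ by alternating such insertions with factors $e^{-\tau H}$.

\begin{proposition}\label{P3}
In both classes, the matrix in {\rm(P)} is positive for every bounded lattice observable $b$ localized in $Q$.
\end{proposition}

For a real random field $\phi$ we take $\B$ to be the group algebra spanned by symbols $W(f)$, with $f$ a real test function, and $\eta(W(f))=\E e^{i\phi(f)}$. On the lattice, $W(f)$ is represented by $e^{i\phi_n(f)}$, where $\phi_n$ is the rescaled lattice field. Then (C) follows from convergence in law. \emph{Thus Theorem \ref{T1} applies whenever classical models of the above kind converge in law to a euclidean invariant random distribution.} The next example includes lattice models for which no exact solution is known.

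\begin{corollary}\label{Ising}
Let $h\ge0$ and $a_n\to0$. Consider the Ising model on $a_n(\mathbb Z\times(\mathbb Z+\frac12))$ at the critical temperature, with magnetic field $ha_n^{15/8}$ and
\[
\phi_n(f)=a_n^{15/8}\sum_xf(x)\,s_x .
\]
Take centred squares with free boundary conditions which grow sufficiently fast. Then Theorems \ref{T1}, \ref{T2} and \ref{T3} hold, the limit being the magnetization field of \cite{CGN1,CGN2}.
\end{corollary}

Proposition \ref{P3} and the corollary are proved in Appendix \ref{appF}.

\section{Concluding remarks}\label{concl}

Condition (C) alone is not sufficient. If all observables are shifted by a fixed distance relative to the cut, then (C) is unaffected, but the modular groups converge to the boosts about a different edge.

Euclidean invariance of the limit enters only through Proposition \ref{P2}. Suppose that the limit merely has the two reflections and admits a positive injective self-adjoint operator $A$ satisfying (S1). Such an $A$ is determined by the correlation functions. If (S2) holds, our proofs give all three theorems with $A^4$ in place of $V(2\pi)$, apart from the geometric statement (\ref{rot}). Conversely, $\Delta_n^{it}\to A^{4it}$ implies (S2), since $J_n$ commutes with $\Delta_n^{it}$ and the proof of $J_n\to\J$ does not use (S2). So (S2) is the exact condition for this convergence. For limits of reflection positive models, it replaces the continuous symmetry assumed in \cite{S99}.

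The existence of the continuum limit is an input to our results. We obtain no rate of convergence, and we do not compare $\log\rho_n$ with an explicit weighted sum of lattice energy densities. We also do not know whether Theorems \ref{T2} and \ref{T3} can be freed from condition (Z).

\appendix

\section{Convergence on varying Hilbert spaces}\label{appA}

The following properties are immediate from (C) and the definition of convergence. Limits are linear, inner products converge, and by a diagonal argument every $\xi\in\Hs$ is a limit. We often use the \emph{approximation principle}: $\xi_n\to\xi$ holds if for each $\varepsilon>0$ there are $u_n\to u$ with
\[
\|\xi-u\|\le\varepsilon,\qquad\limsup_n\|\xi_n-u_n\|\le\varepsilon .
\]
Consequently, convergence of uniformly bounded operators can be tested on one approximating sequence for each vector of a total set. Sums and products of convergent operators converge.

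Let $0\le R_n\le1$ and $R_n\to R$. Polynomial approximation gives $g(R_n)\to g(R)$ for continuous $g$. This extends to bounded $g$ with finitely many discontinuities, none of which is an eigenvalue of $R$. To see this, take a continuous cutoff $\chi$ which equals one near these points. Then $g(1-\chi)$ is continuous, and $\|\chi(R_n)\xi_n\|\to\|\chi(R)\xi\|$, which can be made arbitrarily small. The same argument gives $g_n(R_n)\to g(R)$ if the $g_n$ are uniformly bounded and converge to $g$ locally uniformly away from these points.

The next lemma is a version of Mosco's criterion.

\begin{lemma}\label{L}
Let $T_n$ and $T$ be closed, densely defined linear operators on $L^2(M_n)$ and $\Hs$. Suppose that
\begin{itemize}
\item[\rm(i)] for each $u$ in a core of $T$ there are $u_n\in D(T_n)$ with $u_n\to u$ and $\limsup\|T_nu_n\|\le\|Tu\|$;
\item[\rm(ii)] for each $w$ in a core of $T^*$ there are $w_n\in D(T_n^*)$ with $T_n^*w_n\to T^*w$ and $\limsup\|w_n\|\le\|w\|$.
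\end{itemize}
Then $(1+T_n^*T_n)^{-1}\to(1+T^*T)^{-1}$.
\end{lemma}

\begin{proof}
Write $R_n$ and $R$ for these resolvents. For $u$ and $w$ in the two cores,
\[
\|w_n-T_nu_n\|^2=\|w_n\|^2+\|T_nu_n\|^2-2\operatorname{Re}\ip{T_n^*w_n}{u_n},
\]
and therefore $\limsup\|w_n-T_nu_n\|\le\|w-Tu\|$. The operator $C_n=(T_nR_n)^*$ has norm at most $\frac12$. It satisfies $C_nw_n=R_nT_n^*w_n$ and $C_nT_nu_n=(1-R_n)u_n$. Hence
\[
R_n(u_n+T_n^*w_n)-u_n=C_n(w_n-T_nu_n).
\]
If $\xi_n\to\xi$, it follows that
\[
\limsup_n\|R_n\xi_n-u_n\|\le\|\xi-u-T^*w\|+\tfrac12\|w-Tu\| .
\]
Let $u$ tend to $R\xi$ in the graph norm of $T$, and let $w$ tend to $TR\xi$ in the graph norm of $T^*$. The right side tends to zero, so the approximation principle gives $R_n\xi_n\to R\xi$.
\end{proof}

\section{Proof of Propositions \ref{P1} and \ref{P2}}\label{appB}

\paragraph{\em Proposition \ref{P1}.}
Let $r_1,r_2$ be the rows of the positive square root of the matrix. Their entries lie in $L^4(M)$, and
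\[
r_1r_1^*=\rho^{1/2},\qquad r_2r_1^*=\xi,\qquad r_2r_2^*=\zeta .
\]
The polar decomposition of $r_1$ reads $r_1=\rho^{1/4}v$, where $v$ is a row over $M$ with $vv^*=p$. Put $a=r_2v^*$. Then $a=ap$, $a\rho^{1/4}=\xi$ and $aa^*=r_2v^*vr_2^*\le\zeta$. By (\ref{quarter}),
\[
\|\Delta_{\rho,\rho}^{1/4}\xi\|^2=\|\rho^{1/4}a\|^2=\tr(\rho^{1/2}aa^*)\le\tr(\rho^{1/2}\zeta).\qquad\square
\]

\paragraph{\em Proposition \ref{P2}.}
We first show that $\Psi[\B_Q]$ is dense. Let $\xi$ be orthogonal to it, and let $b\in\B_+$ and $\tau>0$. By (F1), the function
\[
x\mapsto\ip{\xi}{e^{-\tau H+ixP}\Psi[b]}
\]
is analytic for $|\operatorname{Im}x|<\tau$. It vanishes for large real $x$, since the translated observable then lies in $\B_Q$. So it vanishes at $x=0$, and letting $\tau\to0$ gives $\xi=0$.

For $b\in\B_Q$, (F2) gives $A\Psi[b]=\Psi[\beta_{\pi/2}b]$. The quarter turn conjugates $\theta_0$ into $\theta_1$. By invariance and locality,
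\[
\|A\Psi[b]\|^2=\eta(j_1(b)\,b)=\eta(b\cdot jb).
\]

Let $G$ be the closure of the graph of $A$ restricted to $\Psi[\B_Q]$. For $b\in\B_Q$ there is $\delta>0$ such that $\beta_sb\in\B_Q$ for $|s|<\delta$. The function
\[
z\mapsto\big(V(z)\Psi[b],\,V(z+\pi/2)\Psi[b]\big)
\]
is analytic for $|\operatorname{Re}z|<\delta$. It lies in $G$ for real $z$, and hence for all $z$ in the strip. So the domain of $G$ is invariant under $e^{itK}$. A dense subspace of $D(A)$ which is invariant under $A^{it}$ is a core. This proves (S1).

For $b\in\B_+$ and small real $s$, we have $\J V(s)\Psi[b]=V(-s)\J\Psi[b]$, because $\theta_1$ reverses the rotations. Analytic continuation shows that $\J$ commutes with $e^{itK}$. Since $\J$ is antilinear, $\J K\J=-K$, which is (S2). $\square$

\section{Proof of Theorem \ref{T1}}\label{appC}

Let $p_n$ be the support of $\rho_n$, and let $p_n'=J_np_nJ_n$ be right multiplication by $p_n$. Put $A_n=\Delta_n^{1/4}$. For $b\in\B_Q$ and large $n$, Proposition \ref{P1} gives
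\[
\Psi_n[b]=a_n\rho_n^{1/4},\qquad a_n=a_np_n,\qquad A_n\Psi_n[b]=\rho_n^{1/4}a_n .
\]
Together with (C) and (S1), it also gives
\begin{equation}\label{upper}
\limsup_n\|A_n\Psi_n[b]\|^2\le\lim_n\ip{\Psi_n[1]}{\Psi_n[b\cdot jb]}=\eta(b\cdot jb)=\|A\Psi[b]\|^2 .
\end{equation}

\paragraph{\em Step 1: Conjugations and supports.}
The matrix in (P) is self-adjoint, so $J_n\Psi_n[b]=\Psi_n[jb]\to\J\Psi[b]$. Also $p_n'\Psi_n[b]=\Psi_n[b]$. Since $\Psi[\B_Q]$ is dense, we obtain
\begin{equation}\label{supp}
J_n\to\J,\qquad p_n'\to1,\qquad p_n=J_np_n'J_n\to1 .
\end{equation}

\paragraph{\em Step 2: Resolvents.}
We apply Lemma \ref{L} with $T_n=A_n$ and $T=A$. Hypothesis (i) is (\ref{upper}).

By (S2), the map $\xi\mapsto\J A\xi$ is an antilinear involution of $D(A)$ which preserves the graph norm. So the vectors $w=\J A\Psi[b]$, $b\in\B_Q$, form a core for $A^*=A$, and $Aw=\J\Psi[b]$. Put
\[
w_n=J_nA_n\Psi_n[b]=a_n^*\rho_n^{1/4}.
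\]
Then $\limsup\|w_n\|\le\|w\|$ by (\ref{upper}). By (\ref{quarter}) and (\ref{supp}), $w_n\in D(A_n)$ and
\[
A_nw_n=\rho_n^{1/4}a_n^*p_n=p_n'J_n\Psi_n[b]\to\J\Psi[b]=Aw .
\]
This is hypothesis (ii). We conclude that $(1+A_n^2)^{-1}\to(1+A^2)^{-1}$.

The limit has neither $0$ nor $1$ as an eigenvalue. Appendix \ref{appA} therefore gives $f(\Delta_n)\to f(A^4)$ for the stated class of functions. It also gives $\Delta_n^{it_n}\to A^{4it}$ whenever $t_n\to t$, which is the local uniformity.

\paragraph{\em Step 3: Rotations.}
Put $u_n=\Psi_n[b]$ and $u=\Psi[b]$, with $b\in\B_Q$. If $\xi_n\to\xi$, then $v_n=(1+A_n)^{-1}\xi_n$ converges to $v=(1+A)^{-1}\xi$, and $A_nv_n\to Av$. Hence $\ip{A_nu_n}{v_n}\to\ip{Au}{v}$. With (\ref{upper}) this yields
\[
\limsup_n\|A_nu_n-v_n\|\le\|Au-v\| .
\]
The vectors $v$ are dense, so $A_nu_n\to Au$. Now apply the bounded continuous function $\lambda^{2s/\pi}/(1+\lambda)$ of $A_n$ to the convergent vectors $(1+A_n)u_n$. The result is
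\[
\Delta_n^{s/2\pi}\Psi_n[b]\to V(s)\Psi[b]=\Psi[\beta_sb],
\]
which proves (\ref{rot}). $\square$

\section{Proof of Theorem \ref{T2}}\label{appD}

Put $\Delta=V(2\pi)$. Let $\mathcal L$ be the unital $*$-algebra of all bounded $x$ for which there are $x_n\in M_n$ with $x_n\to x$ and $x_n^*\to x^*$.

For such a sequence, the operators $x_n(t)=\rho_n^{it}x_n\rho_n^{-it}$ belong to $M_n$ and satisfy
\[
x_n(t)\,p_np_n'=\Delta_n^{it}x_n\Delta_n^{-it}.
\]
By Theorem \ref{T1} and (\ref{supp}), $x_n(t)\to\Delta^{it}x\Delta^{-it}$, and likewise for the adjoints. So $\mathcal L$ contains the unital $*$-algebra $\mathcal L_0$ generated by the boosts of $\mathcal S$. This algebra is strongly dense in $M$.

\paragraph{\em Part (a).}
Since $J_nM_nJ_n=M_n'$, the algebras $\mathcal L$ and $\J\mathcal L\J$ commute. Thus $\J M\J\subset M'$, so $\Omega$ is cyclic for $M'$ and separating for $M$.

For $x\in\mathcal L_0$ we have $\Delta_n^{1/2}x_n\Omega_n=p_n'J_nx_n^*\Omega_n$. Therefore
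\[
x_n\Omega_n=(1+\Delta_n^{1/2})^{-1}\big(x_n\Omega_n+p_n'J_nx_n^*\Omega_n\big).
\]
Passing to the limit, we find that $x\Omega\in D(\Delta^{1/2})$ and $\J\Delta^{1/2}x\Omega=x^*\Omega$.

The space $\mathcal L_0\Omega$ is dense and invariant under $\Delta^{it}$, so it is a core for $\Delta^{1/2}$. By Kaplansky's density theorem it is also a core for the Tomita operator of $M$. The Tomita operator therefore equals $\J\Delta^{1/2}$. Part (a) follows from the uniqueness of the polar decomposition and Tomita's theorem.

\paragraph{\em Part (b).}
A limit $y$ as in the statement commutes with $\J\mathcal L_0\J$, because $y_n$ commutes with $J_nM_nJ_n$. Hence $y\in(\J M\J)'=M$.

It remains to approximate a self-adjoint contraction $x\in M$. By Kaplansky's theorem and separability, $x$ is the strong limit of self-adjoint $x^k\in\mathcal L_0$ with $\|x^k\|\le1$. Choose self-adjoint approximants $x^k_n\to x^k$. After applying a continuous cutoff function, we may assume $\|x_n^k\|\le1$.

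Take a dense sequence $\Psi[b_m]$ in $\Hs$, and vectors $\xi_n^m\to x\Psi[b_m]$. For each $m$,
\[
\lim_n\|x_n^k\Psi_n[b_m]-\xi^m_n\|=\|(x^k-x)\Psi[b_m]\|,
\]
and this tends to zero as $k\to\infty$. Hence $x_n^{k(n)}\to x$ if $k(n)\to\infty$ sufficiently slowly. $\square$

\section{Proof of Theorem \ref{T3}}\label{appE}

By Theorem \ref{T2} we may identify $(\Hs,\J,\Omega)$ with $(L^2(M),J,\rho^{1/2})$.

\paragraph{\em Part (a).}
In any of the standard forms under consideration, write $\Phi=\sigma^{1/2}v$ for the polar decomposition and put $T(\Phi)=v^*\Delta_{\sigma,\rho}^{1/2}$. This operator is closed, and
\[
T(\Phi)^*T(\Phi)=\Delta_{\sigma,\rho},\qquad T(\Phi)\,x\Omega=\Phi^*xp=p'Jx^*\Phi\quad(x\in M).
\]
The density $\tilde\sigma=\Phi^*\Phi$ satisfies $v\tilde\sigma^{it}=\sigma^{it}v$. Consequently
\[
T(\Phi)^*=\Delta_{\sigma,\rho}^{1/2}v=v\Delta_{\tilde\sigma,\rho}^{1/2}=T(J\Phi).
\]

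In the limit theory $p=1$, and by Kaplansky's theorem $\mathcal L_0\Omega$ is a core for both $T(\Phi)$ and $T(\J\Phi)$. For $x\in\mathcal L_0$, (\ref{supp}) gives
\[
T(\Phi_n)\,x_n\Omega_n=p_n'J_nx_n^*\Phi_n\to\J x^*\Phi=T(\Phi)\,x\Omega .
\]
The same holds with $J_n\Phi_n\to\J\Phi$ in place of $\Phi_n\to\Phi$. Both hypotheses of Lemma \ref{L} are thus satisfied, and (a) follows from Appendix \ref{appA}.

\paragraph{\em Part (b).}
Rescale $b$ so that $\|\Psi[b]\|=1$. We first work with the unnormalized vectors and omit the index $n$ on the right sides below. Put $\xi=\Psi_n[b]=a\rho^{1/4}$ and $\zeta=\Psi_n[b\cdot jb]$.

The vector $\Psi_n[jb]=\xi^*$ induces the density $\sigma=\xi^*\xi$, whose support lies under $p$. Write $\xi=v\sigma^{1/2}$. Then
\[
\Delta_{\sigma,\rho}^{1/2}\Omega=\sigma^{1/2}=(v^*a)\rho^{1/4}.
\]
By (\ref{quarter}), H\"older's inequality and $aa^*\le\zeta$,
\begin{equation}\label{mom}
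\|\Delta_{\sigma_n,\rho_n}^{3/4}\Omega_n\|^2=\|\sigma^{1/4}v^*a\|_2^2\le(\tr\sigma)^{1/2}\|aa^*\|_2\le\|\xi\|\,\|\zeta\| .
\end{equation}
By (C) the right side is bounded in $n$. The normalization factors tend to one, so boundedness persists for the normalized states.

Let $\mu_n$ and $\mu$ be the spectral measures of $\Delta_{\sigma_n,\rho_n}$ in $\Omega_n$ and of $\Delta_{\sigma,\rho}$ in $\Omega$. By (a), $\mu_n\to\mu$ weakly. By (\ref{mom}), the moments $\int\lambda^{3/2}d\mu_n$ are bounded for large $n$. Hence $\int f\,d\mu_n\to\int f\,d\mu$, with a finite limit, for every continuous $f$ which is $o(\lambda^{3/2})$ at infinity.

Since the support of $\sigma_n$ lies under $p_n$, the relative entropy is $\int\lambda\log\lambda\,d\mu_n$, and the Petz-R\'enyi divergence is $(\alpha-1)^{-1}\log\int\lambda^\alpha d\mu_n$. The same formulas hold in the limit, and (b) follows. $\square$

\section{Proof of Proposition \ref{P3} and Corollary \ref{Ising}}\label{appF}

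\paragraph{\em Proposition \ref{P3}.}
In the classical case, integration over the two half spaces gives $\ip{\Psi[F]}{\Psi[G]}=\E[\overline{\theta_0F}\,G]$. In particular,
\begin{equation}\label{contr}
\|\Psi[F]\|^2\le\E|F|^2 .
\end{equation}
For a bounded function $b(y)$, put $a_b(z,s,u)=Z^{-1/4}\int b(y)\,w(z,s,u,y)\,dy$. By (\ref{fact}),
\[
\Psi[b\cdot jc](z,s,s')=\int a_b(z,s,u)\,\overline{a_c(z,s',u)}\,du .
\]
For almost every $z$, the matrix $(\Psi[b_i\cdot jb_k])_{ik}$ is therefore a square integrable Gram kernel, hence a positive operator. Take $b_1=1$ and $b_2=b$.

In the quantum case, $e^{-\tau H}$ is completely positive by the Lie product formula. Let the $b_i$ be time-ordered products of insertions. The matrix $(\Psi[b_i\cdot jb_k])_{ik}$ is obtained from the positive matrix with all entries equal to $\Omega$ by two operations. One applies $e^{-\tau H}$ to each entry. The other is $X\mapsto DXD^*$, with $D$ a diagonal matrix of insertions. Both preserve positivity. The assertion extends to linear combinations of the $b_i$ and to their limits. $\square$

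\paragraph{\em Corollary \ref{Ising}, Step 1: Known results.}
Write $a=a_n$. Let $\E$ refer to the unique infinite-volume Gibbs state, and let $G(k,m)$ be its two-point function in lattice units. We use three facts.

First, the field converges in law as $a\to0$ to a euclidean invariant random distribution $\phi$ \cite{CGN1,CGN2,CJN}.

Second,
\begin{equation}\label{G1}
0\le G(x)\le C\big(a^{1/4}+(1+|x|)^{-1/4}\big).
\end{equation}
Indeed, by the GHS inequality \cite{GHS} the truncated function is bounded by the critical two-point function, which decays like $|x|^{-1/4}$ \cite{MW}. The magnetization is $O(a^{1/8})$ by \cite{CGN3}.

Third, the inequalities of Messager and Miracle-Sol\'e \cite{MMS,Heg} give
\begin{equation}\label{G2}
G(0,|m|+k)\le G(k,m)\le G(0,m)\qquad(k\ge0).
\end{equation}

By (\ref{G1}), the shift of the lattice by $a/2$ does not affect the limit. Choose the $n$-th square so large that the law of the spins in $[-n,n]^2$ is within $1/n$, in total variation, of its infinite-volume value. Then (C) holds. The limit inherits reflection positivity, and (P) holds by Proposition \ref{P3}. It remains to verify (Z). The space $\Hs$ is separable because the $L^2$ space of $\phi$ is.

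\paragraph{\em Step 2: Time-zero fields.}
For real $g\in C_c^\infty(0,\infty)$ and $\tau=ka\in[0,1]$, put
\[
\phi_{n,\tau}(g)=a^{7/8}\sum_{x_1}g(x_1)\,s_{(\tau,x_1)} .
\]
By (\ref{G1}) its second moment is bounded in $n$. Using (\ref{G2}), a telescoping sum and (\ref{G1}), we get
\begin{align*}
\E|\phi_{n,0}(g)-\phi_{n,\tau}(g)|^2
&\le C_g\,a^{3/4}\sum_{m\in\mathbb Z}\big(G(0,m)-G(0,|m|+k)\big)\\
&\le2C_g\,a^{3/4}\sum_{0\le m<k}G(0,m)\ \le\ C_g'\,\tau^{3/4}.
\end{align*}
Let $\delta_\varepsilon\ge0$ be smooth, supported in $(0,\varepsilon)$, with integral one. Averaging over $\tau$ gives
\begin{equation}\label{sharp}
\limsup_n\E|\phi_{n,0}(g)-\phi_n(\delta_\varepsilon\otimes g)|^2\le C_g'\,\varepsilon^{3/4}.
\end{equation}
By Fatou's lemma, $\phi(\delta_\varepsilon\otimes g)$ is Cauchy in $L^2$ as $\varepsilon\to0$. Call its limit $\phi^0(g)$.

The bound (\ref{contr}) also holds in the continuum, so $\Psi$ extends to all square integrable functions of the field at positive times. Let $x_n(g)\in M_n$ be multiplication by $e^{i\phi_{n,0}(g)}$. Apply (\ref{contr}) to the difference of the two exponentials. This difference is bounded, so (\ref{sharp}) applies to it in the finite squares as well. The approximation principle yields
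\[
x_n(g)\,\Psi_n[W(f)]\to\Psi\big[e^{i\phi^0(g)}W(f)\big].
\]
Hence $x_n(g)$ converges to the unitary $x(g):\Psi[F]\mapsto\Psi[e^{i\phi^0(g)}F]$, and $x_n(g)^*=x_n(-g)\to x(g)^*$. Let $\mathcal S$ be the set of these unitaries.

\paragraph{\em Step 3: Cyclicity.}
Let $\phi^s(g)=\beta_s\phi^0(g)$ be the field on the ray at angle $s$. For real $f\in C_c^\infty(Q)$, put $g_s(r)=rf(r,s)$ in polar coordinates.

By (\ref{G1}) and Fatou's lemma, $\phi(f)$ and $\phi^0(g)$ depend continuously, in $L^2$, on test functions of fixed support in the supremum norm. Hence $s\mapsto\phi^s(g_s)$ is continuous in $L^2$. We claim that
\[
\phi(f)=\int_0^{\pi/2}\phi^s(g_s)\,ds .
\]
Both sides lie in the closed span of the variables $\phi(f')$. Both have inner product $\int fF$ with $\phi(f')$, where $F$ is the smooth function obtained by convolving $f'$ with the two-point distribution. This proves the claim.

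Approximating the integral by Riemann sums, we see that $\Psi[W(f)]$ is a limit of vectors
\[
\Psi\Big[\prod_{i=1}^me^{i\phi^{s_i}(g_i)}\Big]
=V(s_1)\,x(g_1)\,V(s_2-s_1)\,x(g_2)\cdots x(g_m)\,\Omega ,
\]
with $0<s_1<\dots<s_m<\pi/2$. The identity follows by induction from (F2), which extends to these $L^2$ limits because $V(s)$ is closed.

The projection onto $\overline{M\Omega}$ commutes with every $x(g)$ and with $e^{itK}$, hence with $V(s)$. So the displayed vectors lie in $\overline{M\Omega}$, and so does $\Psi[\B_Q]$. By Proposition \ref{P2}, $\overline{M\Omega}=\Hs$. This proves (Z). $\square$

\end{document}
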